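\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]

\newcommand{\EE}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Dom}{\mathrm{Dom}}

\title{A rank criterion for exponential ergodicity of Markov processes with diffusion, with applications to stochastic reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
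\maketitle

\begin{abstract}
We determine which complex-balanced stochastic reaction networks are exponentially ergodic in $L^2$ when their molecules diffuse in space. On $\Z^n$ the spectral gap is positive if and only if the network has no conservation law. In that case the gap is bounded below uniformly over all connected graphs of compartments that are infinite or have at least one compartment in contact with a reservoir. If there is a conservation law, we find the exact asymptotics of the gap on large graphs, and we show that on $\Z^n$ the variance of a local observable decays like $t^{-n/2}$ with an explicit constant. We assume neither time-reversibility nor irreducibility, and we place no restriction on the order of the reactions or on boundary equilibria. For the usual well-mixed model in volume $N$ with no conservation law, it follows that a dilution rate of order $1/N$ already gives a spectral gap of order one.
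\end{abstract}

\noindent\textbf{AMS subject classifications:} 60J27, 60J28, 60K35, 92C42

\section{Introduction}

Let $X$ be a continuous-time Markov process with stationary distribution $\pi$ and semigroup $P_t$. How quickly does $X$ forget its initial condition? Write $\|\cdot\|$ for the norm of $L^2(\pi)$. We call $X$ \emph{exponentially ergodic in $L^2$} if, for some $\gamma>0$,
\begin{equation}\label{eq:expo}
\|P_tf-\pi(f)\|\le e^{-\gamma t}\,\|f-\pi(f)\|\qquad\text{for all }f\in L^2(\pi)\text{ and }t\ge0 .
\end{equation}
The best constant $\gamma$ is the \emph{spectral gap}. On a countable state space it also controls convergence in total variation, and hence mixing times.

For a stochastic reaction network one would like to read the answer off the reaction graph. The existence of stationary distributions is by now well understood. Complex-balanced systems have product-form Poisson stationary distributions \cite{ACK}, and positive recurrence was recently proved for all weakly reversible systems \cite{CC,PDZ}. Less is known about rates. Exponential ergodicity has been proved for two structural classes in \cite{AK} and for classes of first-order systems in \cite{WKJ,Xu}. Anderson, Cappelletti, Fan and Kim \cite{ACFK} developed a path method and showed that a complex-balanced system has a positive gap if every species can enter and leave, either freely or with the help of suitable catalysts. They also showed that the detailed-balanced system
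\begin{equation}\label{eq:bad}
\emptyset\rightleftharpoons X_1+X_2,\qquad X_2\rightleftharpoons 2X_2
\end{equation}
has zero gap. Families of slowly mixing networks were then found in \cite{FKY,KK}. In these examples the chain is trapped near the boundary of the orthant, with very many molecules of one species in a single well-mixed container.

We show here that all such obstructions disappear once the molecules can move in space, and that the classification problem raised in \cite{ACFK} then has a complete and simple answer. We use the standard spatial model, often called the reaction--diffusion master equation \cite{Chen,GMWM}. Each vertex of a graph is a compartment in which the reactions take place, and the molecules perform independent random walks between compartments. A \emph{conservation law} is a non-zero linear combination of the species counts that no reaction changes. Our main conclusion is the following.

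\smallskip
{\it A complex-balanced stochastic reaction network with diffusion on $\Z^n$ is exponentially ergodic in $L^2$ if and only if it has no conservation law.}
\smallskip

\noindent
Thus only the rank of the stoichiometric matrix matters. The precise statement is Theorem~\ref{thm:crn}, and it comes with three quantitative results.

\begin{enumerate}[(a)]
\item Without conservation laws, one positive constant bounds the gap from below on every connected graph that is infinite or has a compartment in contact with a reservoir (Theorem~\ref{thm:main}). For a single compartment this is essentially the open setting of \cite{ACFK}. The theorem says that one open compartment suffices for arbitrarily many closed ones, with no loss as their number grows.
\item With conservation laws, the gap is asymptotic to the principal Dirichlet eigenvalue of the graph times an explicit diffusion coefficient (Theorem~\ref{thm:main}). On $\Z^n$ we compute the limit of $t^{n/2}\Var(P_tf)$ for every local function $f$ (Theorem~\ref{thm:decay}).
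\item For the well-mixed model in volume $N$ with dilution rate $\varepsilon$, the gap is at least a constant times $\min\{1,\varepsilon N\}$ if there is no conservation law, and it equals $\varepsilon$ otherwise (Corollary~\ref{cor:mixed}).
\end{enumerate}

The ergodic theory of reaction--diffusion processes on $\Z^n$ has mostly been developed for one species \cite{Chen}. In particular, Ding, Durrett and Liggett \cite{DDL} proved convergence from every initial distribution for a class of reversible one-species models. Those models are monotone, whereas networks with several species usually are not. For deterministic complex-balanced reaction--diffusion equations, exponential convergence in bounded domains was proved in \cite{DFT} when there are no boundary equilibria. A positive gap in the presence of blocked configurations is also known for kinetically constrained spin models \cite{CMRT}. We know of no earlier criterion for the spectral gap of general reaction networks in infinite volume.

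Our proof of the gap estimate follows the martingale approach of Lu and Yau \cite{LY}. Its main input is Lemma~\ref{lem:block}, a quantitative form of the Boltzmann--Gibbs principle \cite{BR}. That lemma uses each reaction at only one state, which is why traps, parity constraints and boundary equilibria play no role. Exact $t^{-n/2}$ asymptotics were obtained by Janvresse, Landim, Quastel and Yau \cite{JLQY} for zero-range processes and by Gu and Yang \cite{GY} for non-gradient exclusion processes; see also \cite{BZ,Gu}. From \cite{JLQY} we take the strategy of localizing the semigroup and then averaging over translations, and from \cite{BZ,GY} the use of a chaos expansion. We avoid spectral gap estimates for closed finite boxes, since these fail for our models.

Two limits of the results should be noted. They do not classify closed finite systems, where the rank is not enough (Example~\ref{ex:closed}). On infinite graphs they concern convergence in $L^2(\pi)$, as convergence from every configuration is false in this generality (Example~\ref{ex:absorb}).

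The paper is organized as follows. Section~\ref{sec:main} proves the general results, for an arbitrary local Markov chain with a Poisson stationary distribution. Section~\ref{sec:crn} applies them to reaction networks. The construction of the semigroup is given in the appendix.

\section{Main analytical results}\label{sec:main}

Section~\ref{sec:models} introduces the model and the tools. Section~\ref{sec:gap} treats the spectral gap, Section~\ref{sec:lattice} treats the decay on $\Z^n$, and Section~\ref{sec:examples} gives examples.

\subsection{Models and methods}\label{sec:models}

\subsubsection{The basic model}

Fix $c\in\R^d_{>0}$, and let $\nu$ be the product of Poisson distributions on $\Z^d_{\ge0}$ with means $c_1,\dots,c_d$. The dynamics inside a compartment are given by transition rates $q(z,z')$, for $z\ne z'$ in $\Z^d_{\ge0}$. For functions $f,g$ of at most polynomial growth, put
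\[
\Q(g,f)=-\sum_{z\ne z'}\nu(z)\,q(z,z')\,g(z)\big(f(z')-f(z)\big).
\]
For every bilinear form we abbreviate $\Q(f,f)$ to $\Q(f)$.

\begin{assumption}\label{ass}
The rates satisfy the following conditions.
\begin{enumerate}[(i)]
\item Only finitely many increments $z'-z$ occur with $q(z,z')>0$, and $q(z,z')$ is bounded by a polynomial in $z$.
\item For each $z$, we have $\nu(z)\sum_{z'}q(z,z')=\sum_{z'}\nu(z')q(z',z)$.
\item There is $K_0\ge1$ such that $|\Q(g,f)|\le K_0\,\Q(g)^{1/2}\Q(f)^{1/2}$ for all $f,g$ as above.\hfill$\triangle$
\end{enumerate}
\end{assumption}

Conditions (i) and (ii) give
\begin{equation}\label{eq:Q}
\Q(f)=\tfrac12\sum_{z\ne z'}\nu(z)\,q(z,z')\big(f(z')-f(z)\big)^2 .
\end{equation}
Condition (iii) is the sector condition. It is automatic for time-reversible rates, and Lemma~\ref{lem:cb} verifies it for complex-balanced networks. We do not assume that $q$ is irreducible. Define
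\[
S=\mathrm{span}\{z'-z:q(z,z')>0\}\subset\R^d,\qquad W=S^\perp .
\]
The non-zero elements of $W$ are the \emph{conservation laws}.

\begin{defn}\label{def:model}
A \emph{compartment graph} $G$ is a connected, locally finite, undirected graph with vertex set $V$, together with a function $b:V\to\Z_{\ge0}$. A vertex with $b(v)\ge1$ is a \emph{port}. We call $G$ \emph{unconfined} if it is infinite or has a port.

Fix diffusion rates $\delta_1,\dots,\delta_d>0$. The process on $G$ has states $x=(x_v)_{v\in V}$, with $x_v\in\Z^d_{\ge0}$, and the following transitions.
\begin{enumerate}
\item At each vertex, $x_v$ jumps to $z'$ at rate $q(x_v,z')$.
\item Each particle of type $i$ jumps to each neighboring vertex at rate $\delta_i$.
\item At $v$, each particle of type $i$ is removed at rate $\delta_ib(v)$, and new ones arrive at rate $\delta_ib(v)c_i$.\hfill$\triangle$
\end{enumerate}
\end{defn}

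For a finite connected $\Lambda\subset V$, let $G_\Lambda$ be the induced graph, with $b(v)$ increased by the number of neighbors of $v$ outside $\Lambda$.

Let $\pi=\nu^{\otimes V}$. A function is \emph{local} if it depends on finitely many vertices. Let $\PP$ be the space of local functions of at most polynomial growth. The formal generator $\A$ maps $\PP$ into itself, and the Dirichlet form is $\EE(g,f)=-\pi(g\,\A f)$.

Write $\nabla_{v,i}f(x)=f(x+e_{v,i})-f(x)$ for the effect of adding one particle of type $i$ at $v$, and let $\nabla_vf=(\nabla_{v,i}f)_{i\le d}$. On $\R^d$ we use the inner products
\[
\langle w,w'\rangle_c=\sum_ic_iw_iw_i',\qquad \langle w,w'\rangle_\delta=\sum_i\delta_ic_iw_iw_i',
\]
with norms $|\cdot|_c$ and $|\cdot|_\delta$. For a random vector $g$, let $\|g\|_c^2=\pi(|g|_c^2)$ and $\|g\|_\delta^2=\pi(|g|_\delta^2)$. The Poisson identity
\begin{equation}\label{eq:mecke}
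\pi\big((x_{v,i}-c_i)f\big)=c_i\,\pi(\nabla_{v,i}f)
\end{equation}
shows that the transitions of types 2 and 3 contribute symmetric terms to $\EE$, and that
\begin{equation}\label{eq:E}
\EE(f)=\sum_v\Q_v(f)+\sum_{u\sim v}\|\nabla_uf-\nabla_vf\|_\delta^2+\sum_vb(v)\|\nabla_vf\|_\delta^2 .
\end{equation}
Here $\Q_v$ is $\Q$ applied in the variable $x_v$ and averaged over the other variables, and the second sum counts each edge once. For a finite set $B\subset V$, we denote by $\EE_B$ the part of the first two sums that comes from the vertices and edges contained in $B$. If $f$ depends only on a finite connected set $\Lambda$, then $\EE(f)$ is the same for $G$ and for $G_\Lambda$.

The following lemma is standard in nature. Its proof is in Appendix~\ref{app}.

\begin{lem}\label{lem:semigroup}
Suppose Assumption~\ref{ass} holds. The form $(\EE,\PP)$ is closable in $L^2(\pi)$. Its closure defines a strongly continuous contraction semigroup $P_t$ that preserves constants and $\pi$, and whose generator extends $\A$. Moreover, the following hold.
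\begin{enumerate}[(i)]
\item For $t>0$ and $f\in L^2(\pi)$, we have $P_tf\in\Dom(\A)$, $P_t^*f\in\Dom(\EE)$, and
\begin{equation}\label{eq:analytic}
\EE(P_tf)+\EE(P_t^*f)\le C\|f\|^2/t .
\end{equation}
\item If $V$ is finite, the chain in Definition~\ref{def:model} is non-explosive and $P_t$ is its semigroup.
\item If $V$ is infinite and finite connected sets $\Lambda_m$ increase to $V$, then the semigroups of the chains on $G_{\Lambda_m}$ converge to $P_t$, in $L^2(\pi)$, on every local $f\in L^2(\pi)$.
\end{enumerate}
\end{lem}

On an infinite graph, $P_t$ always means this limit.

\subsubsection{Methods: Poincar\'e inequalities and the chaos expansion}

Define
\[
\gap(G)=\inf\{\EE(f)/\Var(f):f\in\PP,\ \Var(f)>0\}.
\]
Since $\frac{d}{dt}\Var(P_tf)=-2\EE(P_tf)$, this is the best constant in \eqref{eq:expo}. If $V$ is finite, applying \eqref{eq:expo} to functions with $|f|\le1$ gives
\begin{equation}\label{eq:TV}
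\|P^t(x,\cdot)-\pi\|_{\rm TV}\le\tfrac12\,\pi(x)^{-1/2}e^{-t\,\gap(G)} .
\end{equation}

We will use the Fock space representation of a Poisson measure \cite{LP}. In the present discrete setting it is the expansion in products of Charlier polynomials. A \emph{list} of length $|a|=k\ge0$ is a sequence $a=((v_1,i_1),\dots,(v_k,i_k))$ of positions $v_j\in V$ and types $i_j$. For $f\in\PP$, set
\[
\hat f(a)=\pi(\nabla_{v_1,i_1}\cdots\nabla_{v_k,i_k}f),\qquad c_a=c_{i_1}\cdots c_{i_k}.
\]
Then
\begin{equation}\label{eq:fock}
\|f\|^2=\sum_a\frac{c_a}{|a|!}\,\hat f(a)^2 ,
\end{equation}
and $f\mapsto\hat f$ extends to an isometry from $L^2(\pi)$ onto the symmetric functions of lists for which this sum is finite. We call the summand in \eqref{eq:fock} the \emph{weight} of $a$.

Let $\E_\Lambda$ be conditional expectation given $(x_v)_{v\in\Lambda}$. It commutes with $\nabla_v$ for $v\in\Lambda$, and it sets $\hat f(a)$ to zero unless all positions of $a$ lie in $\Lambda$. Also, $\widehat{\nabla_{v,i}f}(a)=\hat f((v,i),a)$. Hence $\|\nabla_vf\|_c^2$ is the sum of the weights, with each list counted as often as $v$ occurs among its positions. Comparing weights gives, for $f\in\PP$,
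\begin{align}
\Var(f)&\le\sum_v\|\nabla_vf\|_c^2,\label{eq:poisson}\\
\|\E_{\Lambda\cup\{v\}}f-\E_\Lambda f\|^2&\le\|\E_{\Lambda\cup\{v\}}\nabla_vf\|_c^2\qquad(v\notin\Lambda),\label{eq:onesite}\\
\sum_{v\in\Lambda'\setminus\Lambda}\|\E_\Lambda\nabla_vf\|_c^2&\le\|\E_{\Lambda'}f-\E_\Lambda f\|^2\qquad(\Lambda\subset\Lambda').\label{eq:bessel}
\end{align}
The left side of \eqref{eq:bessel} counts the lists with one position in $\Lambda'\setminus\Lambda$ and all others in $\Lambda$. Similarly,
\begin{equation}\label{eq:energy}
\sum_{u\sim v}\|\nabla_uf-\nabla_vf\|_c^2=\sum_{\{a,a'\}}\frac{c_a}{|a|!}\big(\hat f(a)-\hat f(a')\big)^2,
\end{equation}
where $\{a,a'\}$ runs over the pairs of lists that differ by moving one position across an edge.

For a local $f\in L^2(\pi)$, define $m(f)\in\R^d$ by
\[
m_i(f)=\sum_v\mathrm{Cov}(f,x_{v,i})=c_i\sum_v\hat f((v,i)).
\]
Thus $m(f)\in S$ exactly when $f$ is uncorrelated with the total amount of every conserved quantity. The next lemma says that such a function is controlled by the Dirichlet form on a large block, up to a small remainder.

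\begin{lem}\label{lem:block}
Let $h\in L^2(\pi)$ depend only on a finite non-empty set $B_0$, with $\pi(h)=0$ and $m(h)\in S$. For every finite connected $B\supset B_0$ there is $r\in L^2(\pi)$, depending only on $B$, such that
\[
\pi(r)=0,\qquad\|r\|\le\frac{C_h}{|B|},\qquad\big\|\E_{B^c}\big(f(h-r)\big)\big\|^2\le C_{h,B}\,\EE_B(f)\quad\text{for all }f\in\PP .
\]
The constant $C_h$ does not depend on $B$, and $C_{h,B}$ depends on $G$ only through the graph induced on $B$.
\end{lem}

\begin{proof}
By freezing the variables outside $B$, we may assume that $V=B$. Fix transitions $z_j\to z_j'$ of positive rate whose increments form a basis of $S$, and fix $v_0\in B_0$. Let
\[
\chi_j=\frac{\mathbf 1\{x_{v_0}=z_j'\}}{\nu(z_j')}-\frac{\mathbf 1\{x_{v_0}=z_j\}}{\nu(z_j)} .
\]
Then $\pi(\chi_j)=0$ and $m(\chi_j)=z_j'-z_j$. By Jensen's inequality and \eqref{eq:Q},
\begin{equation}\label{eq:chi}
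\pi(f\chi_j)^2\le\frac{2\,\Q_{v_0}(f)}{\nu(z_j)\,q(z_j,z_j')} .
\end{equation}
Since $m(h)\in S$, we can subtract a linear combination of the $\chi_j$ from $h$ to obtain a function $h'$ with $\pi(h')=0$ and $m(h')=0$. It depends only on $B_0$, and its construction does not involve $B$.

For $g\in L^2(\pi)$, define $\overline g$ by replacing $\hat g(a)$ with its average over all positions $(v_1,\dots,v_k)\in B^k$, keeping the types fixed. By \eqref{eq:fock}, the map $g\mapsto\overline g$ is an orthogonal projection. We take $r=\overline{h'}$.

The coefficients of $r$ on lists of length $0$ and $1$ vanish, because $\pi(h')=0$ and $m(h')=0$. On lists of length $k$, the coefficients of $h'$ are supported on $B_0^k$. By the Cauchy--Schwarz inequality, averaging therefore multiplies their total weight by at most $(|B_0|/|B|)^k$. Since only $k\ge2$ remains, $\|r\|\le|B_0|\,\|h'\|/|B|$.

Finally, $\pi(f(h'-r))=\pi((f-\overline f)h')$. The counting measure on the finite connected graph $B$ satisfies a Poincar\'e inequality. By tensorization, the same constant works for every Cartesian power $B^k$. Together with \eqref{eq:energy}, this gives $\|f-\overline f\|^2\le C_B\,\EE_B(f)$. Combining this bound with \eqref{eq:chi} proves the lemma.
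\end{proof}

\subsection{Statement and proof of the main result}\label{sec:gap}

We begin with an example that explains why the graph must be unconfined.

\begin{example}\label{ex:closed}
Let $d=2$ and $c=(1,1)$, and take the time-reversible rates
\begin{align*}
q(z,z+e_1+e_2)&=1,& q(z,z-e_1-e_2)&=z_1z_2,\\
q(z,z+e_2)&=z_2,& q(z,z-e_2)&=z_2(z_2-1).
\end{align*}
This is the network \eqref{eq:bad}, from \cite[Example~2.4]{ACFK}, and $S=\R^2$. Suppose that $G$ has $N<\infty$ vertices and no port. Let $Y_1,Y_2$ be the total counts of the two types, and let $f_k=\mathbf 1\{Y_1-Y_2=k\}$. Only the transitions $\pm e_2$ change $f_k$, and their total rate is at most $Y_2^2$. Given $f_k=1$, the probability that $Y_2=j$ is proportional to $N^{2j}/(j!\,(k+j)!)$. Hence
\[
\frac{\EE(f_k)}{\pi(f_k)}\le\sum_{j\ge1}\frac{j^2}{j!}\Big(\frac{N^2}{k+1}\Big)^j\longrightarrow0\qquad\text{as }k\to\infty,
\]
and $\gap(G)=0$, however large $N$ is.

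This trap needs a high density in every compartment. On an unconfined graph, an extra particle can instead be carried to the reservoir or to a region of typical density. In the proof below, that region consists of vertices whose variables have already been integrated out.\hfill$\triangle$
\end{example}

We need two more definitions. The principal Dirichlet eigenvalue of $G$ is
\[
\lambda(G)=\inf_{\varphi}\frac{\sum_{u\sim v}(\varphi(u)-\varphi(v))^2+\sum_vb(v)\varphi(v)^2}{\sum_v\varphi(v)^2},
\]
where $\varphi\ne0$ has finite support. If $W\ne\{0\}$, choose a basis $w_1,w_2,\dots$ of $W$ that is orthonormal for $\langle\cdot,\cdot\rangle_c$ and orthogonal for $\langle\cdot,\cdot\rangle_\delta$. The numbers $\mu_j=|w_j|_\delta^2$, ordered so that $\mu_1\le\mu_2\le\cdots$, are the \emph{effective diffusion coefficients}. They lie between $\delta_{\min}=\min_i\delta_i$ and $\delta_{\max}=\max_i\delta_i$.

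\begin{thm}\label{thm:main}
Suppose Assumption~\ref{ass} holds, and let $G$ be an unconfined compartment graph.
\begin{enumerate}[(i)]
\item If $S=\R^d$, then $\gap(G)\ge\gamma$, where $\gamma>0$ depends only on $q$, $c$ and $\delta$.
\item If $S\ne\R^d$, then $\delta_{\min}\lambda(G)\le\gap(G)\le\mu_1\lambda(G)$. Moreover, for every $\varepsilon>0$ there is $\lambda_\varepsilon>0$, independent of $G$, such that
\[
\gap(G)\ge(1-\varepsilon)\,\mu_1\lambda(G)\qquad\text{whenever }\lambda(G)\le\lambda_\varepsilon .
\]
\end{enumerate}
In particular, the process is exponentially ergodic in $L^2$ if and only if $S=\R^d$ or $\lambda(G)>0$.
\end{thm}

\begin{proof}
Fix $f\in\PP$. No constant below depends on $f$ or $G$. The proof has four steps.

\medskip\noindent
\textbf{Step 1: Reduction to a path.}
If $V$ is finite, let $\Lambda=V$. Otherwise let $\Lambda$ be a finite connected set containing the vertices on which $f$ depends. In both cases $G_\Lambda$ has a port $v_1$. We order $\Lambda$ by the argument used to show that the cube of a connected graph is Hamiltonian \cite{Sek}.

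Take a spanning tree of $\Lambda$ rooted at $v_1$, and follow its depth-first contour walk, which crosses every tree edge twice. Mark the time of the first visit to each vertex of even depth, and the time of the last visit to each vertex of odd depth. Time $0$ is marked. At an odd time $t$ the walk is at odd depth. If its next step is toward the root then $t$ is marked, and otherwise $t+1$ is marked. Consecutive marked times therefore differ by at most $3$.

Label the vertices $1,\dots,N$ in the order of their marks, and put $\nabla_0f=0$. Let
\[
\EE'(f)=\sum_{k=1}^N\Q_k(f)+\sum_{k=1}^N\|\nabla_kf-\nabla_{k-1}f\|_\delta^2 .
\]
This is the Dirichlet form of the path $1,\dots,N$ with a port at $1$. For $k\ge2$, the difference $\nabla_kf-\nabla_{k-1}f$ is a sum of at most three differences along tree edges, and each tree edge is used at most twice in total. Hence $\EE'(f)\le6\,\EE(f)$.

\medskip\noindent
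\textbf{Step 2: Martingale decomposition.}
For $1\le k\le N+1$, let $\E_k=\E_{\{k,\dots,N\}}$, so that $\E_1f=f$ and $\E_{N+1}f=\pi(f)$. Define
\[
J_kf=\E_kf-\E_{k+1}f,\qquad g_k=\E_k\nabla_kf .
\]
The functions $J_kf$ are orthogonal. By \eqref{eq:onesite},
\begin{equation}\label{eq:mart}
\Var(f)=\sum_k\|J_kf\|^2\le\sum_k\|g_k\|_c^2 .
\end{equation}

\medskip\noindent
\textbf{Step 3: The non-conserved directions.}
Let $\Pi$ be the projection of $\R^d$ onto $W$ that is orthogonal for $\langle\cdot,\cdot\rangle_c$. We claim that for every $\varepsilon>0$,
\begin{equation}\label{eq:key}
\sum_k\|g_k-\Pi g_k\|_c^2\le C_\varepsilon\,\EE(f)+\varepsilon\Var(f).
\end{equation}
As $\zeta$ runs over a fixed basis of $S$, the sum $\sum_\zeta(\zeta\cdot g)^2$ is a positive definite quadratic form on $\R^d/W$. It therefore dominates a multiple of $|g-\Pi g|_c^2$. So it suffices to show, for fixed $\zeta\in S$ and every integer $\ell\ge1$, that
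\begin{equation}\label{eq:key2}
\sum_k\|\zeta\cdot g_k\|^2\le C_\ell\,\EE'(f)+\frac{C}{\ell}\Var(f),
\end{equation}
where $C$ does not depend on $\ell$.

For $k\le\ell$, write $\nabla_kf=\sum_{j\le k}(\nabla_jf-\nabla_{j-1}f)$. These indices contribute at most $C\ell^2\EE'(f)$.

For $k>\ell$, let $B_k=\{k-\ell,\dots,k-1\}$ and
\[
h_k=\sum_i\zeta_i\,\frac{x_{k-1,i}-c_i}{c_i}.
\]
Then $\pi(h_k)=0$ and $m(h_k)=\zeta$. Apply Lemma~\ref{lem:block} on the path, with block $B_k$, and call the remainder $r_k$. The blocks are isomorphic, so the constants do not depend on $k$, and $\|r_k\|\le C/\ell$. Since $\E_k$ integrates out the vertex $k-1$, identity \eqref{eq:mecke} gives $\E_k(\zeta\cdot\nabla_{k-1}f)=\E_k(fh_k)$. Thus
\begin{equation}\label{eq:three}
\zeta\cdot g_k=\E_k\big(\zeta\cdot(\nabla_kf-\nabla_{k-1}f)\big)+\E_k\big(f(h_k-r_k)\big)+\E_k(fr_k).
\end{equation}

The squared norms of the first term sum to at most $C\EE'(f)$. The second term has squared norm at most $C_\ell\,\EE'_{B_k}(f)$ by Lemma~\ref{lem:block}, since $\E_k$ integrates out all of $B_k$. Each vertex and each edge lies in at most $\ell$ blocks, so these bounds sum to at most $\ell\,C_\ell\,\EE'(f)$.

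For the third term, note that $r_k$ is centered and depends only on $B_k$. Hence
\[
\E_k(fr_k)=\E_k\big(r_k\,(\E_{k-\ell}f-\E_kf)\big),
\]
and the conditional Cauchy--Schwarz inequality yields
\[
\|\E_k(fr_k)\|^2\le\|r_k\|^2\,\|\E_{k-\ell}f-\E_kf\|^2\le\frac{C}{\ell^2}\sum_{j\in B_k}\|J_jf\|^2 .
\]
The sum over $k$ is at most $C\ell^{-1}\Var(f)$. This proves \eqref{eq:key2}, and hence \eqref{eq:key}.

\medskip\noindent
\textbf{Step 4: Conclusion.}
If $S=\R^d$, then $\Pi=0$. Combining \eqref{eq:mart} and \eqref{eq:key} with $\varepsilon=1/2$ gives $\Var(f)\le2C_{1/2}\,\EE(f)$. This proves (i).

Now let $S\ne\R^d$. For a finitely supported $\varphi$, the function $F=\sum_v\varphi(v)\,w_1\cdot(x_v-c)$ satisfies $\Q_v(F)=0$, $\nabla_vF=\varphi(v)w_1$ and $\Var(F)=\sum_v\varphi(v)^2$. By \eqref{eq:E}, $\gap(G)\le\mu_1\lambda(G)$. Conversely, applying the definition of $\lambda(G)$ to $\varphi(v)=\nabla_{v,i}f(x)$, for each $x$ and $i$, gives
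\begin{equation}\label{eq:lambda}
\lambda(G)\sum_v\|\nabla_vf\|_\delta^2\le\EE(f).
\end{equation}
With \eqref{eq:poisson}, this shows that $\gap(G)\ge\delta_{\min}\lambda(G)$.

For the last claim we may assume $\lambda(G)>0$. Let $0<\eta<1$. For $g\in\R^d$ we have $\mu_1|\Pi g|_c^2\le|\Pi g|_\delta^2$, and therefore
\[
\mu_1|g|_c^2\le(1+\eta)|g|_\delta^2+K_\eta|g-\Pi g|_c^2,\qquad K_\eta=\mu_1+(1+\eta^{-1})\delta_{\max}.
\]
Apply this to each $g_k$ and sum. Use \eqref{eq:mart}, the bound $\|g_k\|_\delta\le\|\nabla_kf\|_\delta$, \eqref{eq:lambda}, and \eqref{eq:key} with $\varepsilon=\eta\mu_1/K_\eta$. The result is
\[
(1-\eta)\mu_1\Var(f)\le\Big(\frac{1+\eta}{\lambda(G)}+C_\eta'\Big)\EE(f).
\]
Taking first $\eta$ and then $\lambda(G)$ small completes the proof.
\end{proof}

\subsection{The exact rate of decay on \texorpdfstring{$\Z^n$}{Zn}}\label{sec:lattice}

In this subsection $G=\Z^n$, with nearest-neighbor edges and no ports. Then $\lambda(G)=0$, so a conservation law forces the gap to vanish. The next theorem identifies what replaces exponential decay. To avoid a clash with the stationary distribution, we write $\varpi=3.14\ldots$ for the circle constant.

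\begin{thm}\label{thm:decay}
Suppose Assumption~\ref{ass} holds. For every $n\ge1$ and every local $f\in L^2(\pi)$,
\[
\lim_{t\to\infty}t^{n/2}\,\Var(P_tf)=\sum_{j=1}^{\dim W}\frac{(w_j\cdot m(f))^2}{(8\varpi\mu_j)^{n/2}} .
\]
\end{thm}

Let $\tau_v$ be the translation that moves a function of the vertices in $B$ to a function of the vertices in $B+v$. For $\varphi\in\ell^1(\Z^n)$, put $\varphi*f=\sum_v\varphi(v)\tau_vf$. This operation commutes with $P_t$. If $h$ is centered and depends only on a cube $B$, then disjoint translates are orthogonal, so
\begin{equation}\label{eq:conv}
\|\varphi*h\|^2\le2^n|B|\,\|h\|^2\,\|\varphi\|_2^2 .
\end{equation}
Let $\Delta\varphi(v)=\sum_{u:u\sim v}(\varphi(u)-\varphi(v))$, and let $p_s=e^{s\Delta}\mathbf 1_{\{0\}}$. The Fourier transform of $p_s$ is $e^{-s\omega(\xi)}$, with $\omega(\xi)=4\sum_{l}\sin^2(\xi_l/2)$. By Plancherel's theorem,
\begin{equation}\label{eq:heat}
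\|p_s\|_2\le Cs^{-n/4},\qquad\|\Delta p_s\|_2\le Cs^{-1-n/4},\qquad\lim_{s\to\infty}(8\varpi s)^{n/2}\|p_s\|_2^2=1 .
\end{equation}
We also write $\Lambda_k=\{-k,\dots,k\}^n$.

The proof uses three lemmas. The first, modeled on the cutoff estimate in \cite{JLQY}, shows that $P_tf$ depends mostly on vertices within distance of order $\sqrt t$. In this subsection, put $J_0=\E_{\Lambda_0}$ and $J_k=\E_{\Lambda_k}-\E_{\Lambda_{k-1}}$ for $k\ge1$, and let
\[
U(f)=\sum_{k\ge0}(1+k)^{2n}\|J_kf\|^2 .
\]

\begin{lem}\label{lem:spread}
For local $f\in L^2(\pi)$ and $t\ge0$,
\[
U(P_tf)^{1/n}\le U(f)^{1/n}+C\int_0^t\|P_sf\|^{2/n}\,ds .
\]
\end{lem}

\begin{proof}
Write $\EE=\sum_e\EE_e$, where $e$ runs over vertices and edges, and let $k(e)$ be the smallest $k$ for which $e$ meets $\Lambda_k$. Fix $g\in\PP$. Let $I_k$ be the sum of $\EE_e(g)$ over the edges with exactly one endpoint in $\Lambda_k$. Such edges have $k(e)=k$. We first show that
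\begin{equation}\label{eq:cut}
\EE(\E_{\Lambda_k}g,g)\le\sum_{e:\,k(e)\le k}\EE_e(g)+\sqrt{\delta_{\max}I_k}\,\|J_{k+1}g\| .
\end{equation}
If $e$ lies inside $\Lambda_k$, the corresponding transitions commute with $\E_{\Lambda_k}$. Thus $\EE_e(\E_{\Lambda_k}g,g)=\EE_e(\E_{\Lambda_k}g)\le\EE_e(g)$, by Jensen's inequality. If $e$ does not meet $\Lambda_k$, its contribution is zero; for a vertex this follows from Assumption~\ref{ass}(ii). If $e$ joins $v\in\Lambda_k$ to $u\notin\Lambda_k$, then
\begin{equation}\label{eq:bdry}
(\nabla_v-\nabla_u)\E_{\Lambda_k}g=\E_{\Lambda_k}(\nabla_vg-\nabla_ug)+\E_{\Lambda_k}\nabla_ug,
\end{equation}
so the contribution is at most $\EE_e(g)+\EE_e(g)^{1/2}\|\E_{\Lambda_k}\nabla_ug\|_\delta$. Each $u$ occurs in at most one such edge, and it lies in $\Lambda_{k+1}$. Now \eqref{eq:cut} follows from the Cauchy--Schwarz inequality and \eqref{eq:bessel}. The same decomposition shows that $\EE(\E_{\Lambda_k}g)\le C(\EE(g)+\|g\|^2)$, so $\E_{\Lambda_k}$ acts continuously on $\Dom(\EE)$.

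Fix $L\ge1$, let $\sigma_k=(1+\min\{k,L\})^{2n}$, and define
\[
\Omega=\sum_k\sigma_kJ_k=\sigma_L\,\mathrm{Id}-\sum_{k<L}(\sigma_{k+1}-\sigma_k)\E_{\Lambda_k}.
\]
By \eqref{eq:cut},
\begin{align*}
\EE(\Omega g,g)&\ge\sum_e\sigma_{k(e)}\EE_e(g)-\sum_{k<L}(\sigma_{k+1}-\sigma_k)\sqrt{\delta_{\max}I_k}\,\|J_{k+1}g\|\\
&\ge-\frac{\delta_{\max}}4\sum_{k<L}\frac{(\sigma_{k+1}-\sigma_k)^2}{\sigma_k}\|J_{k+1}g\|^2,
\end{align*}
where we bounded the first sum below by $\sum_k\sigma_kI_k$ and completed the square. Since $(\sigma_{k+1}-\sigma_k)^2/\sigma_k\le C\sigma_{k+1}^{1-1/n}$, H\"older's inequality gives
\[
-\EE(\Omega g,g)\le C\,\pi(g\,\Omega g)^{1-1/n}\|g\|^{2/n}.
\]
By continuity this holds for all $g\in\Dom(\EE)$. For $g=P_tf$, the left side equals $\frac12\frac d{dt}\pi(g\,\Omega g)$. Integrate this differential inequality and let $L\to\infty$.
\end{proof}

The second lemma compares a function with the average of its translates.

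\begin{lem}\label{lem:average}
For $g\in\Dom(\EE)$, integers $R,K\ge1$, and $s>0$,
\[
\|g-p_s*g\|^2\le C\,\|g-\E_{\Lambda_R}g\|^2+C\Big(\frac{R^2}{K}+sK\Big)\EE(g).
\]
\end{lem}

\begin{proof}
By density we may take $g\in\PP$. On lists of length $k$, take the Fourier transform of $\hat g$ in the $k$ positions. The operator $g\mapsto g-p_s*g$ becomes multiplication by $1-e^{-s\omega(\xi_1+\dots+\xi_k)}$, which lies in $[0,1]$. The form \eqref{eq:energy} has the multiplier $\sum_j\omega(\xi_j)$. Since
\[
\big(1-e^{-s\omega(\xi_1+\dots+\xi_k)}\big)^2\le s\,\omega(\xi_1+\dots+\xi_k)\le sk\sum_j\omega(\xi_j),
\]
the lists of length at most $K$ contribute at most $sK\EE(g)/\delta_{\min}$.

The longer lists contribute at most their total weight. Let $H_v=\E_{\Lambda_R}\nabla_vg$. Separating the lists according to whether all their positions lie in $\Lambda_R$, we see that this weight is at most
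\[
\|g-\E_{\Lambda_R}g\|^2+\frac1K\sum_{v\in\Lambda_R}\|H_v\|_c^2 .
\]
Join each $v\in\Lambda_R$ to $v+(2R+1)e_1\notin\Lambda_R$ by a straight path. Each edge is used at most $2R+1$ times, so
\[
\sum_{v\in\Lambda_R}\|H_v\|_c^2\le2\sum_{v\notin\Lambda_R}\|H_v\|_c^2+2(2R+1)^2\sum_{u\sim v}\|H_u-H_v\|_c^2 .
\]
By \eqref{eq:bessel} and \eqref{eq:E}, the right side is at most $2\|g-\E_{\Lambda_R}g\|^2+CR^2\EE(g)$.
\end{proof}

The third lemma says that fluctuations orthogonal to the conserved quantities die out, uniformly in their spatial profile.

\begin{lem}\label{lem:BG}
Let $h\in L^2(\pi)$ be local, with $\pi(h)=0$ and $m(h)\in S$. There is a bounded function $\epsilon_h$, with $\epsilon_h(t)\to0$ as $t\to\infty$, such that $\|P_t(\varphi*h)\|\le\epsilon_h(t)\|\varphi\|_2$ for all $\varphi\in\ell^1(\Z^n)$.
\end{lem}

\begin{proof}
Boundedness follows from \eqref{eq:conv}. Let $B$ be a large cube, and take $r$ from Lemma~\ref{lem:block}. By \eqref{eq:conv}, $\|\varphi*r\|\le C|B|^{-1/2}\|\varphi\|_2$, with $C$ independent of $B$. For $g\in\PP$,
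\[
\big|\pi\big(g\,(\varphi*(h-r))\big)\big|\le C_{h,B}^{1/2}\sum_v|\varphi(v)|\,\EE_{B+v}(g)^{1/2}\le C'_{h,B}\|\varphi\|_2\,\EE(g)^{1/2}.
\]
This extends to $g\in\Dom(\EE)$. Taking $g=P_t^*g_0$ with $\|g_0\|\le1$, and using \eqref{eq:analytic}, we obtain
\[
\|P_t(\varphi*h)\|\le\big(C|B|^{-1/2}+C''_{h,B}\,t^{-1/2}\big)\|\varphi\|_2 .
\]
Let $t\to\infty$ and then $|B|\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Assume that $\pi(f)=0$, and write $f_t=P_tf$. The constants may now depend on $f$.

\medskip\noindent
\textbf{Step 1: Upper bound and smoothing.}
Let $M(t)=\sup_{s\le t}(1+s)^{n/2}\|f_s\|^2$, which is finite for each $t$. Since $f$ is local, $U(f)\le C\|f\|^2\le CM(t)$. For $t\ge1$, Lemma~\ref{lem:spread} gives $U(f_t)\le CM(t)t^{n/2}$. Together with \eqref{eq:analytic}, applied to $f_{t/2}$, this shows that
\[
\|f_t-\E_{\Lambda_R}f_t\|^2\le CM(t)\,t^{n/2}R^{-2n},\qquad\EE(f_t)\le CM(t)\,t^{-1-n/2}.
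\]
For an integer $\beta\ge1$, let $\theta=\beta^{-4}$. Lemma~\ref{lem:average}, with $R=\lceil\beta\sqrt t\,\rceil$, $K=\beta^3$ and $s=\theta t$, yields
\begin{equation}\label{eq:smooth}
\|f_t-p_{\theta t}*f_t\|^2\le\frac C\beta\,M(t)\,t^{-n/2}\qquad(t\ge1),
\end{equation}
with $C$ independent of $\beta$. By \eqref{eq:conv} and \eqref{eq:heat}, we also have $\|p_{\theta t}*f_t\|^2\le\|p_{\theta t}*f\|^2\le C(\theta t)^{-n/2}$. It follows that
\[
M(t)\le\frac C\beta M(t)+C\beta^{2n}\qquad\text{for all }t .
\]
Choosing $\beta$ large shows that $\sup_tM(t)<\infty$.

\medskip\noindent
\textbf{Step 2: Evolution of the smoothed function.}
Fix $\beta$, and hence $\theta$. For $w\in\R^d$, let $Y_w=w\cdot(x_0-c)$, and write $\delta w=(\delta_iw_i)_{i\le d}$. Define
\[
\alpha_j=w_j\cdot m(f),\qquad h=f-\sum_j\alpha_jY_{w_j},\qquad h_j=Y_{\delta w_j}-\mu_jY_{w_j}.
\]
We have $w'\cdot m(Y_w)=\langle w',w\rangle_c$. By the choice of the basis of $W$, the vectors $m(h)$ and $m(h_j)$ are orthogonal to $W$, so they lie in $S$. Lemma~\ref{lem:BG} and \eqref{eq:heat} give $\|P_t(p_{\theta t}*h)\|=o(t^{-n/4})$.

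The transitions inside a compartment preserve $w_j\cdot x_v$. Hence
\[
\A(\varphi*Y_{w_j})=(\Delta\varphi)*Y_{\delta w_j}
\]
for finitely supported $\varphi$. Since the generator is closed, this holds for all $\varphi\in\ell^1$. With $\varphi_s=p_{\theta t+\mu_j(t-s)}$ for $0\le s\le t$, we therefore have
\[
\frac d{ds}P_s(\varphi_s*Y_{w_j})=P_s\big((\Delta\varphi_s)*h_j\big).
\]
Integrating, and using Lemma~\ref{lem:BG} and \eqref{eq:heat} again,
\[
\big\|P_t(p_{\theta t}*Y_{w_j})-p_{(\theta+\mu_j)t}*Y_{w_j}\big\|\le C(\theta t)^{-1-n/4}\int_0^t\epsilon_{h_j}(s)\,ds=o(t^{-n/4}).
\]

\medskip\noindent
\textbf{Step 3: The limit.}
By Step 2, $p_{\theta t}*f_t$ differs from $\sum_j\alpha_j\,p_{(\theta+\mu_j)t}*Y_{w_j}$ by $o(t^{-n/4})$ in $L^2(\pi)$. The functions $\tau_vY_{w_j}$ are orthonormal. Thus \eqref{eq:heat} gives
\[
\lim_{t\to\infty}t^{n/2}\|p_{\theta t}*f_t\|^2=\sum_j\frac{\alpha_j^2}{(8\varpi(\theta+\mu_j))^{n/2}} .
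\]
By \eqref{eq:smooth} and the boundedness of $M$, the quantities $t^{n/4}\|f_t\|$ and $t^{n/4}\|p_{\theta t}*f_t\|$ differ by at most $C\beta^{-1/2}$. Letting $\beta\to\infty$ completes the proof.
\end{proof}

\subsection{Key examples}\label{sec:examples}

The corollaries of the path method in \cite{ACFK} require the transitions $\pm e_i$ to have rates bounded below on large parts of the state space. The first example shows how little is needed here.

\begin{example}\label{ex:single}
Let $d=1$, $q(0,1)=c$ and $q(1,0)=1$, with all other rates zero. These rates are time-reversible with respect to $\nu$. No particle is ever created or destroyed in a compartment holding two or more particles, except through a port. Nevertheless $S=\R$, so the gap is bounded below uniformly over all unconfined graphs.\hfill$\triangle$
\end{example}

The second example shows why convergence is measured in $L^2(\pi)$.

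\begin{example}\label{ex:absorb}
Let $d=1$ and $c=1$, with $q(z,z+1)=z(z-1)$ and $q(z,z-1)=z(z-1)(z-2)$. This is the network $2X_1\rightleftharpoons3X_1$. On $\Z^n$ the empty configuration is absorbing, and a lone particle never reacts. Convergence to $\pi$ therefore fails from some initial configurations. Since $S=\R$, Theorem~\ref{thm:main} still gives \eqref{eq:expo}.\hfill$\triangle$
\end{example}

\section{Applications to stochastic reaction networks}\label{sec:crn}

\subsection{Reaction networks and their stochastic model}

We recall only what is needed, and refer to \cite{AKbook} for background. A \emph{reaction network} on species $X_1,\dots,X_d$ is a finite directed graph without loops. Its nodes are \emph{complexes} $y\in\Z^d_{\ge0}$, and its edges $y\to y'$ are \emph{reactions}. Given rate constants $\kappa_{y\to y'}>0$, the associated \emph{mass-action system} has the rates
\[
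q(z,z')=\sum_{\substack{y\to y'\\y'-y=z'-z}}\kappa_{y\to y'}\,\frac{z!}{(z-y)!}\,\mathbf 1\{z\ge y\},\qquad z!=\prod_iz_i! .
\]
Write $c^y=\prod_ic_i^{y_i}$. The system is \emph{complex-balanced}, with equilibrium $c\in\R^d_{>0}$, if every complex $y$ satisfies
\begin{equation}\label{eq:cb}
\sum_{y':\,y\to y'}\kappa_{y\to y'}c^y=\sum_{y':\,y'\to y}\kappa_{y'\to y}c^{y'} .
\end{equation}
For example, a weakly reversible network of deficiency zero is complex-balanced for every choice of rate constants \cite{Fein,Horn}.

\begin{lem}\label{lem:cb}
A complex-balanced mass-action system satisfies Assumption~\ref{ass}, and $S$ is its stoichiometric subspace $\mathrm{span}\{y'-y:y\to y'\}$.
\end{lem}

\begin{proof}
Condition (i) is clear. The reaction $y\to y'$ has positive rate at the state $y$, which identifies $S$. Let $T^yf(z)=f(z+y)$. Since $\nu(z)\,z!/(z-y)!=c^y\nu(z-y)$ for $z\ge y$,
\begin{equation}\label{eq:Qcb}
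\Q(g,f)=\sum_{y\to y'}\kappa_{y\to y'}c^y\,\nu\big(T^yg\,(T^yf-T^{y'}f)\big).
\end{equation}
By \eqref{eq:cb}, this vanishes for $g=1$. That is condition (ii), as first shown in \cite{ACK}. In the same way, \eqref{eq:Q} becomes
\begin{equation}\label{eq:Qsym}
\Q(f)=\tfrac12\sum_{y\to y'}\kappa_{y\to y'}c^y\,\nu\big((T^yf-T^{y'}f)^2\big).
\end{equation}

Choose one complex in each connected component of the reaction graph, and let $y^*$ be the chosen complex in the component of $y$. By \eqref{eq:cb}, the sum $\sum\kappa_{y\to y'}c^y(T^yf-T^{y'}f)$ over the reactions of any one component is zero. We may therefore replace $T^yg$ by $T^yg-T^{y^*}g$ in \eqref{eq:Qcb}. Telescoping along an undirected path from $y$ to $y^*$ and using \eqref{eq:Qsym} gives $\nu((T^yg-T^{y^*}g)^2)\le C\Q(g)$. Condition (iii) now follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Exponential ergodicity of complex-balanced systems}

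\subsubsection{The spatial model}

By Lemma~\ref{lem:cb}, Theorems~\ref{thm:main} and~\ref{thm:decay} apply to every complex-balanced system. They give the classification announced in the introduction.

\begin{thm}\label{thm:crn}
Consider a complex-balanced mass-action system with equilibrium $c$ and arbitrary diffusion rates $\delta_1,\dots,\delta_d>0$. For each $n\ge1$, the following are equivalent.
\begin{enumerate}[(i)]
\item The network has no conservation law, that is, its reaction vectors span $\R^d$.
\item The spectral gap is bounded away from zero over all unconfined compartment graphs.
\item The process on $\Z^n$ is exponentially ergodic in $L^2$.
\item On $\Z^n$, we have $\Var(P_tf)=o(t^{-n/2})$ for every local $f\in L^2(\pi)$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:main} shows that (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (iv). If (i) fails, take $f=w_1\cdot x_0$ in Theorem~\ref{thm:decay}. The limit is $(8\varpi\mu_1)^{-n/2}>0$, so (iv) fails.
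\end{proof}

Among complex-balanced systems, exponential ergodicity on $\Z^n$ therefore depends on neither the rate constants nor the diffusion rates. Under (i), the bound \eqref{eq:TV} also shows that on a finite graph with a port, the mixing time from $x$ is $O(1+|\ln\pi(x)|)$, with a constant independent of the graph.

\begin{example}
The network \eqref{eq:bad} is weakly reversible with deficiency zero, and its reaction vectors span $\R^2$. It is therefore exponentially ergodic in $L^2$ on $\Z^n$ for all rate constants. By Example~\ref{ex:closed}, with unit rate constants its gap is zero on every finite graph without a port.\hfill$\triangle$
\end{example}

\begin{example}
For the dimerization $2X_1\rightleftharpoons X_2$, the space $W$ is spanned by $(1,2)$, and
\[
\mu_1=\frac{\delta_1c_1+4\delta_2c_2}{c_1+4c_2}.
\]
On a cube $\Lambda\subset\Z^n$ of side $L$, Theorem~\ref{thm:main} gives $\gap(G_\Lambda)\sim\mu_1n\varpi^2/L^2$ as $L\to\infty$. For the number $f=x_{0,1}$ of monomers at the origin, Theorem~\ref{thm:decay} gives
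\[
\Var(P_tf)\sim\frac{c_1^2}{c_1+4c_2}\,(8\varpi\mu_1t)^{-n/2}.
\]
Averaged diffusion coefficients of this kind are familiar from the linearized theory of concentration fluctuations \cite{EM}. Here they hold for the nonlinear particle system at fixed rates.\hfill$\triangle$
\end{example}

\subsubsection{The well-mixed model in large volume}

We finally return to a single well-mixed container. In volume $N\in\{1,2,\dots\}$, the rate constants become $\kappa_{y\to y'}N^{1-|y|}$, where $|y|=\sum_iy_i$. Suppose that the contents are diluted at rate $\varepsilon>0$ by a feed of composition $c$. That is, we add the reactions $\emptyset\to X_i$ with rate constant $\varepsilon Nc_i$, and $X_i\to\emptyset$ with rate constant $\varepsilon$. The stationary distribution is the product of Poisson distributions with means $Nc_i$. Denote the spectral gap by $\gap_{N,\varepsilon}$.

The system is open, so $\gap_{N,\varepsilon}>0$ by \cite[Corollary~3.3]{ACFK}, and comparison with the flows alone gives $\gap_{N,\varepsilon}\ge\varepsilon$. Without conservation laws, the truth is much better.

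\begin{cor}\label{cor:mixed}
Consider a complex-balanced mass-action system. If it has no conservation law, there is $\gamma>0$ such that
\[
\gap_{N,\varepsilon}\ge\gamma\min\{1,\varepsilon N\}\qquad\text{for all }N\ge1\text{ and }\varepsilon>0 .
\]
If it has a conservation law, then $\gap_{N,\varepsilon}=\varepsilon$.
\end{cor}

\begin{proof}
The chain is the process of Definition~\ref{def:model} on one vertex with $b=1$, with $\delta_i=\varepsilon$, and with $c$ replaced by $Nc$. Let $\nu_N$ be its stationary distribution. By \eqref{eq:E} and \eqref{eq:Qsym}, its Dirichlet form is $\mathcal F_1+\varepsilon N\mathcal F_2$, where
\[
\mathcal F_1(F)=\frac N2\sum_{y\to y'}\kappa_{y\to y'}c^y\,\nu_N\big((T^yF-T^{y'}F)^2\big),\qquad\mathcal F_2(F)=\sum_ic_i\,\nu_N\big((T^{e_i}F-F)^2\big).
\]
If there is a conservation law, Theorem~\ref{thm:main}(ii) applies to this one-vertex graph. There $\lambda(G)=1$ and $\delta_{\min}=\mu_1=\varepsilon$, so the gap is $\varepsilon$.

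Suppose there is none. Run the original system, with all $\delta_i=1$, on a path of $N$ compartments that has $b=1$ at one end and $b=0$ elsewhere. For $F$ of polynomial growth, let $f(x)=F(\sum_vx_v)$. Under $\pi$, the sum $\sum_vx_v$ has distribution $\nu_N$. Since $\nabla_vf$ does not depend on $v$, the edge terms in \eqref{eq:E} vanish. The remaining terms give $\EE(f)=\mathcal F_1(F)+\mathcal F_2(F)$. By Theorem~\ref{thm:main}(i),
\[
\gamma\,\Var_{\nu_N}(F)\le\mathcal F_1(F)+\mathcal F_2(F)\le\frac{\mathcal F_1(F)+\varepsilon N\mathcal F_2(F)}{\min\{1,\varepsilon N\}} .\qedhere
\]
\end{proof}

So a feed that supplies only a bounded number of molecules per unit time gives a gap of order one in an arbitrarily large volume. The scale $\varepsilon=1/N$ cannot be improved in general.

\begin{example}
For $\emptyset\rightleftharpoons2X_1$, the reactions preserve $F(z)=(-1)^z$. This function has $\mathcal F_2(F)=4c$ and variance $1-e^{-4Nc}$. Hence $\gap_{N,\varepsilon}\le4c\,\varepsilon N/(1-e^{-4c})$, which matches the lower bound up to a constant when $\varepsilon N\le1$.\hfill$\triangle$
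\end{example}

\appendix

\section{Proof of Lemma~\ref{lem:semigroup}}\label{app}

\begin{proof}
Assumption~\ref{ass}(iii), the symmetry of the other terms of $\EE$, and the Cauchy--Schwarz inequality give
\[
|\EE(g,f)|\le K_0\,\EE(g)^{1/2}\EE(f)^{1/2}\qquad(f,g\in\PP).
\]
After complexification, $-\A$ is therefore a densely defined sectorial operator with vertex $0$. The form of such an operator is closable. Its closure and the adjoint form correspond to an $m$-sectorial extension of $-\A$ and to the adjoint of that extension, and both generate holomorphic contraction semigroups \cite[Theorems VI.1.27, VI.2.1, VI.2.5 and IX.1.24]{Kato}. We keep the symbols $\EE$ and $\A$ for the closure and the extension. Holomorphy gives $\|\A P_t\|+\|\A^*P_t^*\|\le C/t$, which implies \eqref{eq:analytic}. Since $\EE(1,f)=\EE(f,1)=0$, the semigroup preserves constants and $\pi$. This proves the first assertions and (i).

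For (ii) and (iii) we use Galerkin approximations. Let $H_m$ be increasing closed subspaces of $\Dom(\EE)$ whose union is dense in the form norm. Given $\alpha>0$ and $f\in L^2(\pi)$, the Lax--Milgram theorem provides a unique $u_m\in H_m$ with
\[
\alpha\,\pi(gu_m)+\EE(g,u_m)=\pi(gf)\qquad\text{for all }g\in H_m .
\]
Let $u=(\alpha-\A)^{-1}f$. By continuity and coercivity of the form on the left, the form norm of $u-u_m$ is at most a constant times the distance from $u$ to $H_m$. Hence $u_m\to u$.

If $V$ is finite, let finite sets of states $F_m$ increase to the whole state space, and let $H_m$ consist of the functions supported in $F_m$. For $g\in\PP$, dominated convergence shows that $g\mathbf 1_{F_m}\to g$ in the form norm, so the union is dense. The function $u_m$ solves $(\alpha-\A)u_m=f$ on $F_m$ and vanishes elsewhere. It is thus the resolvent of the chain killed on leaving $F_m$, applied to $f$. For bounded $f\ge0$, these resolvents increase to that of the minimal chain. So $P_t$ is the semigroup of the minimal chain, and $P_t1=1$ shows that the chain does not explode. This proves (ii).

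If $V$ is infinite, let $H_m$ be the closure of the functions in $\PP$ that depend only on $\Lambda_m$. On this space $\EE$ is the Dirichlet form of $G_{\Lambda_m}$. Hence $u_m$ is the resolvent of the chain on $G_{\Lambda_m}$, applied to $\E_{\Lambda_m}f$. Convergence of the resolvents implies convergence of the semigroups, by the Trotter--Kato theorem in the form of \cite[Theorem 1.6.1]{EK}. This proves (iii).
\end{proof}

\end{document}
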